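# The minimax rate of sparse/low-rank least-squares regression with adversarial labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sparse and low-rank least-squares regression with $L$-subgaussian features, $\sigma$-subgaussian noise that may depend on the features, and a fraction $\epsilon$ of adversarial labels. Thompson (2020) bounded the error of sorted Huber regression in this model and left a logarithmic gap in $\epsilon$. We show that, for well-conditioned designs with effective dimension $d$, the minimax error at confidence $1-\delta$ is
$$\sigma\sqrt{\log(eL)}\,\sqrt{\frac{d+\log(1/\delta)}{n}}+\sigma L\,\epsilon\log(1/\epsilon)$$
up to absolute constants. When the second term dominates, its asymptotically exact constant is $2$. Earlier bounds had a factor $L$ or $L^2$ in place of $\sqrt{\log(eL)}$. Sorted Huber regression with a smaller penalty attains both the rate and the constant, without knowledge of $d$, $\epsilon$ or $\delta$. The factor $\log(1/\epsilon)$ is necessary even when the features and the noise are each exactly Gaussian. We then allow subexponential features, including all centered log-concave ones, and dependent noise with only $q>2$ moments. A tractable estimator still has the subgaussian rate uniformly in $\delta$, with an optimal contamination term.

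## 1. Introduction

Since the work of Huber [11], a basic question in robust statistics has been how much accuracy must be lost when a fraction $\epsilon$ of a sample is unreliable. For Gaussian regression under Huber's contamination the loss is of order $\epsilon$ [6, 10]. That answer uses the independence of noise and features, and it is attained by estimators that are hard to compute.

When only the labels are corrupted, convex programs work in high dimensions [19, 8]. Thompson [24] analyzed one in the statistical learning setting, where the target is the best linear predictor and the noise is merely uncorrelated with the features. His main theorem gives the rate $\sqrt{d/n}+\sqrt{\log(1/\delta)/n}+\epsilon\log(1/\epsilon)$, optimal up to a logarithmic factor. We address three questions that this theorem leaves open.

- **(a) The price of contamination.** Is the factor $\log(1/\epsilon)$ necessary? If so, what is the best constant, and can it be attained without knowing $\epsilon$?
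- **(b) The subgaussian constant.** The constant $L$ is large when features are sparse or rarely active. How do the error and the admissible values of $(\epsilon,\delta)$ depend on it?
- **(c) Heavier tails.** Do rates that are subgaussian and uniform in $\delta$ require subgaussian data?

Section 2 sets up the model, and Section 3 compares our results with earlier work. The results are stated in Section 4 and discussed in Section 5. The proofs follow the references.

## 2. Framework

We identify $\mathbb R^{d_1\times d_2}$ with $\mathbb R^p$, $p=d_1d_2$, so that $\|\cdot\|_2$ is the Frobenius norm. The nuclear norm is $\|\cdot\|_N$. The absolute coordinates of a vector $z$, in decreasing order, are $z_1^\sharp\ge z_2^\sharp\ge\cdots$. We write $|Z|_{\psi_\alpha}=\inf\{c>0:\mathbb E\exp(|Z/c|^\alpha)\le2\}$ and
$$t:=\log(1/\delta).$$

### 2.1 Sparse and trace regression

Let $y=\langle x,b^*\rangle+\xi$ with $\mathbb E[\xi x]=0$, and put $\|v\|_\Pi^2=\mathbb E\langle x,v\rangle^2$.

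**Assumption 1 (Adversarial labels).** From $n$ iid copies of $(x,y)$, the labels indexed by a set $O$ with $|O|\le o=\epsilon n$ are replaced, where $o$ is an integer. The set and the new labels may depend on the whole sample and on extra randomness.

**Assumption 2 (Subgaussian data).** For some $L\ge1$ and $\sigma>0$, we have $|\xi|_{\psi_2}\le\sigma$ and $|\langle x,v\rangle|_{\psi_2}\le L\|v\|_\Pi$ for all $v$.

We denote the observed labels by $\mathbf y$ and the design matrix by $\mathbb X$. We treat three penalties $\mathcal R$, each with an effective dimension $d$.

| Case | $b^*$ | $\mathcal R(v)$ | $d$ |
|---|---|---|---|
| Lasso | $s$-sparse | $\rho\sqrt{\log(ep)}\,\lVert v\rVert_1$ | $s\log(ep)$ |
| Slope | $s$-sparse | $\rho\sum_j\sqrt{\log(ep/j)}\,v_j^\sharp$ | $s\log(ep/s)$ |
| Nuclear | rank $\le r$ | $\rho\sqrt{d_1+d_2}\,\lVert v\rVert_N$ | $r(d_1+d_2)$ |

Here $1\le s\le p$ and $1\le r\le d_1\wedge d_2$. The number $\rho>0$ is an upper bound for $\|v\|_\Pi$ over coordinate vectors in the sparse cases, and over rank-one matrices of unit norm in the last case.

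The restricted eigenvalue constant is defined through two functions $\mathcal R_1,\mathcal R_2$.

- Lasso: they are $\mathcal R$ applied to the parts of $v$ on and off the support of $b^*$.
- Slope: they are the first $s$ and the last $p-s$ terms of $\mathcal R(v)$.
- Nuclear: $\mathcal R_2(v)=\mathcal R(PvP')$ and $\mathcal R_1(v)=\mathcal R(v-PvP')$, where $P,P'$ project onto the orthogonal complements of the column and row spaces of $b^*$.

Set
$$\mu=\sup\Big\{\frac{\|v\|_2}{\|v\|_\Pi}:v\ne0,\ \mathcal R_2(v)\le3\mathcal R_1(v)\Big\},\qquad D=(1\vee\rho\mu)^2\,d .$$
The constant $\mu$ is no larger than the one in [24]. For isotropic features we take $\rho=1$, and then $D=d$.

**Definition 1 (Sorted Huber regression [24]).** For weights $\omega_1\ge\dots\ge\omega_n>0$ and $\lambda>0$, let
$$H_\omega(\mathbf r)=\min_{z\in\mathbb R^n}\Big\{\tfrac12\|\mathbf r-z\|_2^2+\sum_i\omega_iz_i^\sharp\Big\},\qquad G(b)=\tfrac1nH_\omega(\mathbf y-\mathbb Xb)+\lambda\mathcal R(b).$$
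The estimator is any minimizer of the convex function $G$. Equal weights give ordinary Huber regression.

### 2.2 Heavier tails

**Assumption 3.** For some $\alpha\in[1,2]$ and $L\ge1$, we have $|\langle x,v\rangle|_{\psi_\alpha}\le L\|v\|_\Pi$ for all $v$. Moreover, $\mathbb P(|\xi|>Q(u))\le u$ for all $u\in(0,1]$. Here $Q>0$ is nonincreasing, and $u^{1/q}Q(u)$ is nondecreasing for some $q>2$.

Assumption 2 implies Assumption 3 with $\alpha=2$, $q=4$ and $Q(u)=\sigma\sqrt{\log(e^2/u)}$. Noise with $\mathbb E|\xi|^q\le\sigma^q$ is covered by $Q(u)=\sigma u^{-1/q}$. By Borell's lemma, centered log-concave features are covered by $\alpha=1$ and an absolute constant $L$.

Throughout we use
$$a(u)=L\log^{1/\alpha}(e^2/u),\qquad w(u)=u\,a(u)Q(u),\qquad \eta=\frac1{L^2\log^{2/\alpha}(eL)},\qquad \nu=Q(\eta),$$
with $w(0)=0$. Under Assumption 2, $\eta=1/(L^2\log(eL))$.

**Definition 2 (Intersection estimator).** Fix constants $C_1>0$ and $c_1\in(0,1]$. Let $G_u$ be the objective of Definition 1 with all weights equal to $4Q(u)$, and let
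$$\mathcal S_u=\{b:G_u(b)\le\min G_u+C_1^2w(u)^2\}.$$
Run through $u_l=2^{-l}c_1\eta$, $l=0,1,\dots$, while $u_l\ge1/n$. Return any point of the last nonempty set $\mathcal S_{u_0}\cap\dots\cap\mathcal S_{u_l}$.

This requires $O(\log n)$ convex programs.

## 3. Contributions and related work

### 3.1 Subgaussian data

The table compares upper bounds for $\sigma=1$ and isotropic features. The second row is the well-specified case of [25, Section 5]. Absolute constants are omitted, except for the constant $2$.

| | Dimension | Confidence | Contamination | Largest $t/n$ |
|---|---|---|---|---|
| [24] | $L\sqrt{d/n}+L^3d/n$ | $L\sqrt{t/n}$ | $L\epsilon\log\frac1\epsilon$ | $L^{-4}$ |
| [25] | $L^2\sqrt{d/n}$ | $L\sqrt{t/n}$ | $L^2\epsilon\log\frac1\epsilon$ | $L^{-4}$ |
| Theorem 1 | $\sqrt{\log(eL)\,d/n}$ | $\sqrt{\log(eL)\,t/n}$ | $\approx2L\epsilon\log\frac1\epsilon$ | $\frac1{L^2\log(eL)}$ |

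By Theorem 2, every entry of the last row is optimal. We need $n\gtrsim L^2\log(eL)\,d$ samples, against $L^4d$ in [25]. Remark 1 discusses the sample size condition of [24].

The best lower bound on the contamination term that we know of for this model is $\sigma\epsilon\sqrt{\log(1/\epsilon)}$, the rate of subgaussian mean estimation. See Cherapanamjeri et al. [7] and Minsker, Ndaoud and Wang [17]. Bakshi and Prasad [2] showed that dependent noise raises the price of contamination for hypercontractive data, when features can also be corrupted. Our examples exploit the same effect: noise and features can be large on one rare event.

Narrower models behave differently. With independent Gaussian noise and randomly placed label outliers, even consistency is possible [9]. Li and Neykov [15] treat conditionally centered noise, up to a logarithmic gap.

### 3.2 Heavier tails

The closest tractable result is [17], for subgaussian features and *independent* noise with $q$ moments. Their estimator that does not use $\delta$ pays $\epsilon^{1-2/q}+(t/n)^{1-2/q}$ on top of the subgaussian rate. Their estimator that uses $\delta$ pays $\epsilon^{1-1/q}\sqrt{\log(1/\epsilon)}$, provided $t\gtrsim o$.

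Theorem 3 pays $\epsilon^{1-1/q}\log^{1/\alpha}(1/\epsilon)$ for all admissible $\delta$ at once. It allows dependent noise, subexponential features and low-rank parameters. Unlike the scale-free procedures in [17, 25], ours use a bound on the noise scale; see Remark 2. Guarantees under weak tail assumptions, without regard to computation, appear in [27, 21].

### 3.3 Comments on the proofs

We show that the sorted Huber loss alters only slightly more than $o$ residuals, or a comparable number set by $d$ and $t$. On the other residuals it acts as least squares. On the altered ones, the score and the noise it replaces each contribute about $\sigma L\epsilon\log(1/\epsilon)$, which explains the constant $2$. Counting clipped residuals is an idea of Sasai and Fujisawa [23] for Huber's loss. The count rests on the step-up property of Slope [4].

The factor $\sqrt{\log(eL)}$ is the largest possible standard deviation of $\xi\langle x,v\rangle$ when $\sigma=\|v\|_\Pi=1$, up to constants. Chaining in the $\psi_2$ metric does not detect it. We use instead Lemma 9, which passes from one direction to all directions and preserves the leading constant. It combines Maurey's sampling [22] with a PAC-Bayesian change of measure [1]. Oliveira [20] used both tools for quadratic forms.

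The scale $L^2\log L$ also governs the random matrix bounds of [12]. Definition 2 is a form of Lepski's method [14]. The names TP, IP and MP below follow [8, 24], although the properties differ.

## 4. Formal results

We write $\lesssim$ and $\asymp$ for relations that hold up to absolute constants.

### 4.1 Subgaussian data

**Theorem 1 (Sparse and low-rank regression).** There are absolute constants $C,\gamma_0>0$, and for each $\gamma\in(0,\gamma_0]$ a constant $c_\gamma>0$, with the following property. Suppose Assumptions 1 and 2 hold. In any of the three cases of Section 2.1, let $\hat b$ minimize $G$ with
$$\omega_i=(1+\gamma)\,\sigma\sqrt{\log\frac{e^2n}{\gamma i}},\qquad \lambda=\frac{48\,\sigma}{\gamma}\sqrt{\frac{\log(eL)}n}.$$
For every $\delta\in(0,1)$ such that
$$\epsilon+\frac{D+t}n\le\frac{c_\gamma}{L^2\log(eL)},\tag{1}$$
with probability at least $1-\delta$,
$$\|\hat b-b^*\|_\Pi\le\max\Big\{(2+C\sqrt\gamma)\,\sigma L\,\epsilon\log\frac1\epsilon,\ \ \frac{C\sigma}{\gamma^2}\sqrt{\frac{\log(eL)\,(D+t)}n}\Big\}.$$

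For lower bounds we restrict to centered $(x,\xi)$ with isotropic $x$, and take $d=s\log(ep/s)$ or $d=r(d_1+d_2)$. Given a class of such models, let $\mathfrak M$ be the infimum of all $R$ for which some estimator satisfies $\mathbb P(\|\hat b-b^*\|_2>R)\le\delta$ for every model and every adversary. The estimator may know $\epsilon$, $\delta$ and the class.

**Theorem 2 (Lower bounds).** Let $L\ge2$ and $\delta\le1/8$. For the class given by Assumption 2 and an absolute constant $c>0$, the following hold.

1. If $\epsilon+(d+t)/n\le c\eta$, then
$$\mathfrak M\ge\max\Big\{2\sigma L\,\epsilon\log\frac1{20\epsilon},\ \ c\,\sigma\sqrt{\frac{\log(eL)\,(d+t)}n}\Big\}.$$
2. If $\epsilon\ge\eta$ or $t\ge6\eta n$, then $\mathfrak M=\infty$.
3. If $n\le cL^2d$, then $\mathfrak M\ge c\,\sigma L^{-1}\sqrt{\log(eL)}\,\exp(cL^2d/n)$.

For the class with marginals $x\sim\mathcal N(0,I_p)$ and $\xi\sim\mathcal N(0,1)$:

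4. If $\epsilon\le c$, then $\mathfrak M\ge\frac12\epsilon\log(1/\epsilon)$.

Together the theorems give, for $\epsilon+(d+t)/n\le c\eta$ and a small absolute $c$,
$$\mathfrak M\asymp\sigma\sqrt{\frac{\log(eL)\,(d+t)}n}+\sigma L\,\epsilon\log\frac1\epsilon .\tag{2}$$
Suppose further that $\epsilon/\eta\to0$ and that the first term of (2) is negligible against the second. Then $(d+t)/(n\eta)\to0$, so (1) eventually holds for every fixed $\gamma$. Hence
$$\frac{\mathfrak M}{\sigma L\,\epsilon\log(1/\epsilon)}\longrightarrow2 .$$

### 4.2 Heavier tails

**Theorem 3.** Suppose Assumptions 1 and 3 hold. There are constants $C_1,c_1,C,c>0$, depending only on $q$, with the following property. Let $\hat b$ be the estimator of Definition 2 with $\lambda=80C_1\nu/\sqrt n$. For every $\delta\in(0,1)$ with $\epsilon+(D+t)/n\le c\eta$, with probability at least $1-\delta$,
$$\|\hat b-b^*\|_\Pi\le C\Big(Q(\eta)\sqrt{\frac{D+t}n}+w(\epsilon)\Big).$$
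If $\alpha=2$, the same bound holds for the single program of Definition 1, with this $\lambda$ and $\omega_i=4Q(i/n)$.

**Proposition 4.** Let $L\ge8$, $\delta\le1/8$ and $\epsilon+t/n\le c\eta$, for a small absolute $c$. For the class given by Assumption 3, where now $q=2$ is also allowed,
$$\mathfrak M\gtrsim w(\epsilon+t/n).$$
For $Q(u)=\sigma u^{-1/q}$, this remains true on the subclass $\mathbb E|\xi|^q\le\sigma^q$.

So the contamination term of Theorem 3 is optimal for every $\alpha$ and $Q$. For fixed $L\ge8$ and noise with $q>2$ moments, the minimax rate is
$$\sigma\sqrt{(d+t)/n}+\sigma\,\epsilon^{1-1/q}\log^{1/\alpha}(1/\epsilon).$$
The first term is necessary by the construction in Section 8.3 with $L=2$, which has Gaussian features and subgaussian noise. For subexponential features and subgaussian noise, the second term becomes $\sigma\epsilon\log^{3/2}(1/\epsilon)$.

The condition $q>2$ cannot be dropped. At $q=2$ and $\epsilon=0$, Proposition 4 gives $\sigma\sqrt{t/n}\,\log^{1/\alpha}(n/t)$, which rules out a subgaussian rate.

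## 5. Discussion

The range of $\epsilon$ and $\delta$ in (1) is optimal up to constants, because the minimax error is infinite beyond it. One gap remains in the sample size. Formula (2) holds for $n\gtrsim L^2\log(eL)\,d$, and it fails by an unbounded factor when $n/(L^2d)\to0$. We do not determine the minimax error between these thresholds, which differ by the factor $\log(eL)$. We also make no optimality claim about the dependence on $\rho\mu$.

**Remark 1 (The penalty level).** Take the design in the proof of Theorem 2(2). There $|x_1|=h^{-1/2}$ with probability $h=2\eta$, and $x_1=0$ otherwise. With probability at least $1/2$, at most $2nh$ entries of the first column are nonzero.

For weights of order $\sigma\sqrt{\log(en/i)}$, Lemma 6 then bounds the derivative of the loss in $b_1$ by $n^{-1}h^{-1/2}\sum_{i\le2nh}\omega_i\lesssim\sigma/L$. A larger coefficient on $\|b\|_1$ forces $\hat b_1=0$, whatever $b^*$ is.

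Thus, for $s=1$, our Lasso tuning does need $n\gtrsim L^2\log(eL)\log p$. The coefficient $\sigma L\sqrt{\log p/n}$ of [24] needs $n\gtrsim L^4\log p$. For large $L$ this exceeds the condition $n\gtrsim\sigma^2L^2\log p$ stated there.

**Remark 2 (The noise scale).** On the full class of Assumption 2, no estimator adapts to both $\sigma$ and $\epsilon$. Let $x\sim\mathcal N(0,I_p)$ and $y=MBx_1$, with $B$ an independent Bernoulli$(\epsilon)$ variable. Then $b^*=M\epsilon e_1$ and $|\xi|_{\psi_2}\le2M$.

With probability at least $1/2$, a clean sample from this model is an $\epsilon$-contaminated sample from the model $y=0$. Suppose an estimator has error at most $R$ in the latter model with probability $7/8$. On clean data from the former, its error is then at least $M\epsilon-R$ with probability $3/8$. As $M\to\infty$ this is of order $\sigma\epsilon$, which exceeds $\sigma\sqrt{d/n}$ once $n\gg d/\epsilon^2$.

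# Supplementary material

## 6. Basic notation

In Sections 6 and 7 we work under Assumption 3. The letter $C$ denotes constants that depend only on $q$. We put $d_0=\log(ep)$ in the sparse cases and $d_0=d_1+d_2$ in the low-rank case, so $1\le d_0\le d\le D$. For $K>0$ let
$$\mathbb T_K=\{v:\|v\|_\Pi\le1,\ \mathcal R(v)\le\sqrt K\}.$$

For $u,h\in(0,1]$,
$$Q(hu)\le h^{-1/q}Q(u),\qquad a(hu)\le\big(1+\tfrac12\log\tfrac1h\big)a(u)\le h^{-1/2}a(u).\tag{3}$$
Consequently
$$h\,w(u)\le w(hu)\le h^{1/2-1/q}\,w(u),\tag{4}$$
so $w$ is continuous and strictly increasing on $[0,1]$.

Since $2\log(eL)\le\log(e^2/\eta)\le4\log(eL)$, we have $1\le\eta\,a(\eta)^2\le16$. In particular,
$$w(h\eta)\ge h\,\nu\sqrt\eta.\tag{5}$$
Define $\zeta(u)=w(u)/(\nu\sqrt u)$. For $u=h\eta$, (3) gives
$$\sqrt u\,a(u)\le\zeta(u)\le4h^{1/2-1/q}\big(1+\tfrac12\log\tfrac1h\big).\tag{6}$$
Thus $\zeta(u)\to0$ as $u/\eta\to0$, at a speed that depends only on $q$.

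Let $Z=\langle x,v\rangle$ with $\|v\|_\Pi\le1$. Then $\mathbb P(|Z|>a(u))\le u$. By the Hardy–Littlewood rearrangement inequality, an event $\mathcal E$ of probability at most $u$ satisfies
$$\mathbb E\big[|\xi|^l|Z|^m1_{\mathcal E}\big]\le\int_0^uQ^l a^m\qquad(l,m\ge0).$$
With (3), this yields, for integers $m\ge1$ and $\gamma\le1/2$,
$$\mathbb E\big[|Z|^m1\{|Z|>a(u)\}\big]\le u\,a(u)^m\int_0^1\big(1+\log\tfrac1h\big)^m dh\le e\,m!\,u\,a(u)^m,\tag{7}$$
$$\mathbb E[\xi^2Z^2]\le\nu^2+\int_0^\eta Q^2a^2\le C\nu^2,\tag{8}$$
$$\mathbb E\big[|\xi Z|1_{\mathcal E}\big]\le w(u)\int_0^{2\gamma}Ch^{-1/2}dh\le C\sqrt\gamma\,w(u)\quad\text{if }\mathbb P(\mathcal E)\le2\gamma u.\tag{9}$$

## 7. Proofs of Theorems 1 and 3

### 7.1 Cones, loss and design properties

**Lemma 5.** For all $v$, $\ \mathcal R(b^*+v)-\mathcal R(b^*)\ge\frac12\mathcal R(v)-3\sqrt D\,\|v\|_\Pi$.

*Proof.* We have $\mathcal R\le\mathcal R_1+\mathcal R_2$ and $\mathcal R(b^*+v)-\mathcal R(b^*)\ge\mathcal R_2(v)-\mathcal R_1(v)$. The latter is decomposability [18], or [3, Lemma A.1] for Slope. Hence
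$$\mathcal R(b^*+v)-\mathcal R(b^*)-\tfrac12\mathcal R(v)\ge\tfrac12\mathcal R_2(v)-\tfrac32\mathcal R_1(v).$$
The right side is nonnegative outside the cone that defines $\mu$.

Inside the cone, Cauchy–Schwarz gives $\mathcal R_1(v)\le\rho\sqrt{2d}\,\|v\|_2\le\sqrt{2D}\,\|v\|_\Pi$. Here we used $\operatorname{rank}(v-PvP')\le2r$ and
$$\sum_{i\le j}\log(ep/i)\le2j\log(ep/j).\qquad\square\tag{10}$$

**Lemma 6.** Let $\hat z$ attain the minimum that defines $H_\omega(\mathbf r)$. Let $S$ be its support and $g=\mathbf r-\hat z$. Then $\nabla H_\omega(\mathbf r)=g$, and $\langle g,z\rangle\le\sum_i\omega_iz_i^\sharp$ for all $z$. Moreover, $|\mathbf r_i|>\omega_{|S|}$ for every $i\in S$.

*Proof.* The function $H_\omega$ is the Moreau envelope of a norm. So its gradient is $g$, and $g$ is a subgradient of the norm at $\hat z$. This gives the first two claims.

For $i\in S$, shrinking $|\hat z_i|$ by a small $h$ lowers the norm by at least $h\,\omega_{|S|}$. Hence $\operatorname{sign}(\hat z_i)g_i\ge\omega_{|S|}$, and $|\mathbf r_i|=|\hat z_i|+|g_i|>\omega_{|S|}$. $\square$

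Fix $\gamma\in(0,1/10]$ and a level $u\le1/4$ with $nu\ge1/\gamma$. Put
$$K=\frac{\gamma^2n\,w(u)^2}{\nu^2},\qquad k_0=\lceil nu\rceil,\qquad k=\lfloor(1+7\gamma)k_0\rfloor,\qquad T=Q(\gamma k_0/n),$$
and $\tilde\xi_i=\xi_i1\{|\xi_i|\le T\}$. Note that $k_0\le(1+\gamma)nu$ and $nu\le k\le2nu$.

**Definition 3.** The clean sample is *regular at level $u$* if the following hold for every $z=\mathbb Xv$ with $v\in\mathbb T_K$. The constant $C_0=C_0(q)$ is fixed in Proposition 8.

- **(NP)** $\#\{i:|\xi_i|>Q(\gamma j/n)\}\le2\gamma j$ for $k_0\le j\le n$.
- **(IP)** $\big(\frac1k\sum_{i\le k}(z_i^\sharp)^\alpha\big)^{1/\alpha}\le(1+2\gamma)\,a(u)$.
- **(MP)** $\frac1n\langle\tilde\xi,z\rangle\le C_0\sqrt\gamma\,w(u)$.
- **(TP)** $\frac1n\sum_{i>k}(z_i^\sharp)^2\ge\|v\|_\Pi^2-\gamma$, and $\#\{i:|z_i|>\tau\}\le\max\{\gamma k_0,\,2n/\tau^2\}$ for all $\tau>0$.

### 7.2 Deterministic bounds

**Proposition 7.** Suppose the clean sample is regular at a level $u\ge\epsilon$, and $\omega_j\ge(1+\gamma)Q(\gamma j/n)$ for $j\ge k_0$. Let $W$ be the power mean of $\omega_1,\dots,\omega_{k_0}$ with exponent $\alpha/(\alpha-1)$, where $W=\omega_1$ if $\alpha=1$. Let $\Gamma$ satisfy
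$$\Gamma\ge2(1+13\gamma)\,u\,a(u)W+C_0\sqrt\gamma\,w(u)+3\lambda\sqrt D,\tag{11}$$
$$4\Gamma\le\min\big\{\gamma^2\sqrt u\,Q(u),\ \lambda\sqrt K/2\big\}.\tag{12}$$
Then:

1. Every minimizer of $G$ satisfies $\|\hat b-b^*\|_\Pi\le\Gamma/(1-\gamma)$.
2. The set $\{b:G(b)\le\min G+\Gamma^2\}$ contains $b^*$, and its points satisfy $\|b-b^*\|_\Pi\le4\Gamma$.

*Proof.* Every $b\ne b^*$ can be written as $b^*+\theta v$, with $\theta>0$ and $\max\{\|v\|_\Pi,\mathcal R(v)/\sqrt K\}=1$. Fix such a $v$ and $\theta\in(0,4\Gamma]$. Let $z=\mathbb Xv$ and $\mathbf r=\mathbf y-\mathbb X(b^*+\theta v)$. Take $S$ and $g$ from Lemma 6.

*Step 1: few residuals are altered.* Let $j=\max\{|S|,k_0\}$. For $i\in S\setminus O$,
$$|\xi_i-\theta z_i|>\omega_j\ge(1+\gamma)Q(\gamma j/n).$$
So either $|\xi_i|>Q(\gamma j/n)$ or $|z_i|>\tau:=\gamma Q(\gamma j/n)/\theta$.

By (3), $Q(\gamma j/n)\ge Q(j/n)\ge\sqrt{nu/j}\,Q(u)$. Hence (12) gives $\tau\ge\gamma^{-1}\sqrt{n/j}$. By (NP) and (TP), the two alternatives hold for at most $2\gamma j$ and $\gamma j$ indices respectively. Thus $|S\cup O|\le k_0+3\gamma j$.

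It follows that $j\le k_0/(1-3\gamma)$, and so $|S\cup O|\le(1+5\gamma)k_0$. By (NP) at $k_0$, the set
$$J=S\cup O\cup\{i:|\xi_i|>T\}$$
has at most $k$ elements.

*Step 2: the score.* Outside $J$ we have $g_i=\tilde\xi_i-\theta z_i$. Therefore
$$\langle g,z\rangle=\langle\tilde\xi,z\rangle-\theta\sum_{i\notin J}z_i^2+\sum_{i\in J}(g_i-\tilde\xi_i)z_i .$$
By Lemma 6, the last sum is at most $\sum_{i\le k}(\omega_i+T)z_i^\sharp$. The weights are nonincreasing and $T\le\omega_{k_0}\le W$. Hölder's inequality and (IP) therefore bound this sum by
$$2kW(1+2\gamma)a(u)\le2(1+13\gamma)\,nu\,a(u)W.$$
With (MP), (TP) and (11), we obtain
$$\tfrac1n\langle g,z\rangle\le\Gamma-3\lambda\sqrt D-\theta\big(\|v\|_\Pi^2-\gamma\big).$$

*Step 3: growth of the objective.* The function $f(\theta)=G(b^*+\theta v)$ is convex. The left derivative of its penalty term is at least the slope of the chord from $0$, which Lemma 5 bounds from below. Thus, on $(0,4\Gamma]$,
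$$f'_-(\theta)\ge\theta\|v\|_\Pi^2+\tfrac\lambda2\mathcal R(v)-\gamma\theta-\Gamma\ge(1-\gamma)\theta-\Gamma .$$
The last step holds because either $\|v\|_\Pi=1$, or $\frac\lambda2\mathcal R(v)=\frac\lambda2\sqrt K\ge\theta$.

So $f$ is strictly increasing beyond $\Gamma/(1-\gamma)$, which proves the first claim. Integration gives $f(\theta)-f(0)\ge0.45\,\theta^2-\Gamma\theta\ge-\Gamma^2$ on $[0,4\Gamma]$. For $\theta\ge4\Gamma$ we get $f(\theta)-f(0)\ge3.2\,\Gamma^2$. These two bounds prove the second claim. $\square$

### 7.3 The design properties hold with high probability

**Proposition 8.** There are constants $C_0=C_0(q)$ and $c_0=c_0(q,\gamma)\in(0,1/4]$ with the following property. If $u\le c_0\eta$ and $K\ge d_0$, then $nu\ge1/\gamma$, and the clean sample is regular at level $u$ with probability at least $1-4e^{-K}$.

*Proof.* Write $a=a(u)$ and $\zeta=\zeta(u)$. By (6), the choice of $c_0$ makes $\zeta$ smaller than any prescribed function of $(q,\gamma)$. We use this repeatedly. We have
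$$K=\gamma^2\zeta^2nu,\qquad \sqrt u\,a\le\zeta,\qquad Ta\sqrt u\le\gamma^{-1/2}\zeta\nu\le\nu.\tag{13}$$
In particular $K\le nu$ and $nu\ge1/\gamma$. We show that each property costs probability at most $e^{-K}$.

*(NP).* Each count is binomial with mean at most $\gamma j$. By Chernoff's bound, the failure probability is at most
$$\sum_{j\ge k_0}e^{-\gamma j/3}\le\frac6\gamma\exp\Big(-\frac K{3\gamma\zeta^2}\Big)\le e^{-K}.$$

*(IP).* Let $F(v)$ be the left side of (IP), which is a seminorm in $v$. Fix $v$ with $\|v\|_\Pi=1$. For each set $J$ of size $k$, we have $\mathbb E\exp(\sum_{i\in J}|z_i/L|^\alpha)\le2^k$. There are at most $(en/k)^k$ such sets. So, with probability at least $1-e^{-\tau}$,
$$F(v)\le L\big(\log(2en/k)+\tau/k\big)^{1/\alpha}\le a\,(1+\tau/k).$$
Apply Lemma 9 with $\beta=\gamma$ and $\tau_0=K$. It gives
$$\sup_{\mathbb T_K}F\le(1+\gamma)(1+C\zeta^2)\,a\le(1+2\gamma)\,a.$$

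*(MP).* Let $Z=\langle x,v\rangle$ with $\|v\|_\Pi=1$. Split according to whether $|Z|\le a$. By (7), (8) and (13), for integers $m\ge2$,
$$\mathbb E|\tilde\xi Z|^m\le(Ta)^{m-2}\,\mathbb E[\xi^2Z^2]+e\,m!\,u\,(Ta)^m\le C\,m!\,\nu^2(Ta)^{m-2}.$$
Consider the linear function $F(v)=\frac1n\langle\tilde\xi,\mathbb Xv\rangle-\mathbb E[\tilde\xi\langle x,v\rangle]$. Bernstein's inequality [5, Theorem 2.10] gives, with probability at least $1-e^{-\tau}$,
$$F(v)\le C\nu\sqrt{\tau/n}+Ta\,\tau/n\le C\nu\sqrt{K/n}\,(1+\tau/K).\tag{14}$$
The second step uses $Ta\sqrt{K/n}\le\nu$.

Lemma 9 with $\beta=1$ and $\tau_0=K$ yields $\sup_{\mathbb T_K}F\le C\nu\sqrt{K/n}=C\gamma\,w(u)$. Finally, $\mathbb E[\xi x]=0$ and $\mathbb P(|\xi|>T)\le2\gamma u$. So (9) gives $|\mathbb E[\tilde\xi\langle x,v\rangle]|\le C\sqrt\gamma\,w(u)$ on $\mathbb T_K$. This proves (MP) and fixes $C_0$.

*(TP).* The proof of (14) also applies with independent random signs $\varepsilon_i$ in place of $\tilde\xi_i$, and with $T$ and $\nu$ replaced by $1$. Apply Lemma 9 for every $\tau_0$ and integrate the tail. Since $\mathbb T_K$ is symmetric,
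$$\mathbb E\sup_{v\in\mathbb T_K}\Big|\frac1n\sum_i\varepsilon_i\langle x_i,v\rangle\Big|\le C\sqrt{K/n}.$$

Let $M=3a/\gamma$ and $\phi(Z)=\min\{Z^2,M^2\}$. The function $\phi$ is $2M$-Lipschitz, vanishes at $0$ and is bounded by $M^2$. Also $\mathbb E\phi(Z)^2\le M^2$ on $\mathbb T_K$. Apply symmetrization, the contraction principle [13, Theorem 4.12] and Bousquet's inequality [5, Theorem 12.5]. With probability at least $1-e^{-K}$,
$$\sup_{v\in\mathbb T_K}\Big|\frac1n\sum_i\phi(z_i)-\mathbb E\phi(Z)\Big|\le C\Big(M\sqrt{\frac Kn}+\frac{M^2K}n\Big)\le C\zeta^2 .$$

By (7), $0\le\|v\|_\Pi^2-\mathbb E\phi(Z)\le2e\zeta^2$. Also $kM^2/n\le18\zeta^2/\gamma^2$. Since $\sum_{i>k}(z_i^\sharp)^2\ge\sum_i\phi(z_i)-kM^2$, the first part of (TP) follows.

We also obtain $\sum_i\phi(z_i)\le2n$, which gives the second part for $\tau<M$. For $\tau\ge M$, note that (IP) implies $\sum_{i\le k}z_i^\sharp\le3k_0a=\gamma k_0M$. Since $\gamma k_0<k$, at most $\gamma k_0$ coordinates of $z$ exceed $M$ in absolute value. $\square$

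### 7.4 Proof of Theorem 1

Take $\alpha=2$, $q=4$ and $Q(u)=\sigma\sqrt{\log(e^2/u)}$, so all constants $C$ are absolute. Then
$$w(u)=\sigma Lu\log(e^2/u),\qquad \omega_j=(1+\gamma)Q(\gamma j/n),\qquad \frac{24\,\nu}{\gamma\sqrt n}\le\lambda\le\frac{48\,\nu}{\gamma\sqrt n}.$$
Define $u$ by
$$w(u)=\max\big\{w(\epsilon),\ \gamma^{-1}\lambda\sqrt{D+t}\big\}.$$
By (1) and (5), such a $u$ exists, and a small $c_\gamma$ makes $u/\eta$ as small as we wish in terms of $\gamma$. Moreover $u\ge\epsilon$ and $K\ge24^2(D+t)$. By Proposition 8, the sample is regular at level $u$ with probability at least $1-\delta$.

Since $k_0!\ge(k_0/e)^{k_0}$,
$$W^2=\frac1{k_0}\sum_{j\le k_0}\omega_j^2\le(1+\gamma)^2\sigma^2\log\frac{e^3}{\gamma u}\le(1+2\gamma)^2Q(u)^2$$
for $u$ small enough. So (11) holds with $\Gamma=(2+C\sqrt\gamma)\,w(u)$. If $\gamma_0$ is small, then $\Gamma\le3w(u)$.

For (12), we have $\lambda\sqrt K/2\ge12\,w(u)$. By (6), also $\gamma^2\sqrt u\,Q(u)\ge\gamma^2w(u)/\zeta(u)\ge12\,w(u)$.

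Proposition 7(1) now gives $\|\hat b-b^*\|_\Pi\le(2+C\sqrt\gamma)\,w(u)$. To finish, note that $w(\epsilon)\le(1+\gamma)\sigma L\epsilon\log(1/\epsilon)$ when $\epsilon\le c_\gamma$. $\square$

### 7.5 Proof of Theorem 3

Take $\gamma=1/10$. By (3), $(1+\gamma)Q(\gamma h)\le4Q(h)$. So both choices of weights satisfy the lower bound required in Proposition 7. The equal weights have $W=4Q(u)$. For $\alpha=2$, the weights $4Q(i/n)$ have $W\le4(1-2/q)^{-1/2}Q(u)$, again by (3).

Call $u_l=2^{-l}c_1\eta$, $l\ge0$, *admissible* if $u_l\ge\epsilon$ and $w(u_l)\ge\lambda\sqrt{D+t}$. We choose $C_1$ large, then $c_1\le c_0$ small, then $c$ small.

At an admissible level $u$, (11) holds with $\Gamma=C_1w(u)$. We have $\lambda\sqrt K/2=4\Gamma$. The other half of (12) follows from (6) when $c_1$ is small. Also $K\ge64C_1^2(D+t)$. So Proposition 8 applies, and in particular $u\ge1/n$.

By (5), $u_0$ is admissible if $c$ is small. Let $u_*$ be the smallest admissible level. By (4), doubling $u$ multiplies $K$ by at least $2^{1-2/q}$. Hence the sample is regular at all admissible levels, except with probability
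$$4\sum_{j\ge0}\exp\big(-64C_1^2\,2^{j(1-2/q)}(D+t)\big)\le e^{-t},$$
provided $C_1$ is large.

On this event, Proposition 7(2) shows that $b^*\in\mathcal S_{u_l}$ whenever $u_l\ge u_*$. So the estimator lies in $\mathcal S_{u_*}$, and $\|\hat b-b^*\|_\Pi\le4C_1w(u_*)$. For the single program, the same bound follows from Proposition 7(1) at level $u_*$.

Since $u_*/2$ is not admissible, (4) gives
$$w(u_*)\le2w(u_*/2)\le2\max\{w(\epsilon),\lambda\sqrt{D+t}\}.\qquad\square$$

## 8. Proofs of Theorem 2 and Proposition 4

The first coordinate vector $e_1$ is $1$-sparse and has rank one. Models with parameter $\pm\Delta e_1$ therefore serve in both cases.

### 8.1 A two-point argument

Suppose $(x,y^+)$ and $(x,y^-)$ are coupled models in the class, with parameters $\pm\Delta e_1$, and $\mathbb P(y^+\ne y^-)\le h\le1/3$. We claim that
$$h\le\max\{2\epsilon,\ t/(3n)\}\quad\Longrightarrow\quad\mathfrak M\ge\Delta.\tag{15}$$

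Suppose first that $h\le2\epsilon$. A binomial median is at most the ceiling of the mean. So, with probability at least $1/2$, the two label vectors differ in at most $2o$ places. Each adversary then changes at most $o$ of these places, and the observed samples coincide. An adversary can generate the other label vector from its conditional law.

If $h\le t/(3n)$, the clean samples already coincide with probability at least $(1-h)^n\ge e^{-3nh/2}\ge\sqrt\delta$.

In both cases the samples coincide with probability greater than $2\delta$. On that event, any estimate is at distance at least $\Delta$ from one of the two parameters. This proves (15).

### 8.2 The contamination term and the range

Let $h\le1/3$, $a_0>1$, $ha_0^2\le1$ and $T>0$. Let $x_1$ be symmetric, with $|x_1|=a_0$ on an event $\mathcal A$ of probability $h$, and $x_1^2=(1-ha_0^2)/(1-h)<1$ otherwise. Let the other coordinates be independent standard normal variables. Put
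$$y^\pm=\pm T\operatorname{sign}(x_1)1_{\mathcal A}.$$
The design is centered and isotropic. The parameters are $\pm\Delta e_1$, with $\Delta=ha_0T\le\sqrt h\,T$. The noise is centered, and
$$|\xi|=(1-ha_0^2)\,T\ \text{ on }\mathcal A,\qquad|\xi|=\Delta|x_1|\le\sqrt h\,T\ \text{ off }\mathcal A.\tag{16}$$

For a unit vector $v$, put $\varsigma^2=1-v_1^2$. When $L\ge2$, integrating over the Gaussian coordinates gives
$$\mathbb Ee^{\langle x,v\rangle^2/L^2}=\Big(1-\frac{2\varsigma^2}{L^2}\Big)^{-1/2}\,\mathbb E\exp\frac{v_1^2x_1^2}{L^2-2\varsigma^2}\le\sqrt2\;\mathbb Ee^{x_1^2/L^2}.$$
So the design is $L$-subgaussian as soon as $\mathbb Ee^{x_1^2/L^2}\le\sqrt2$.

*Theorem 2(1), first term.* Assume $\epsilon>0$ and take
$$h=2\epsilon,\qquad a_0=L\sqrt{\log\tfrac1{10h}},\qquad T=\sigma\sqrt{\log\tfrac1{10h}}.$$
The requirements on $h$ and $a_0$ hold because $\epsilon\le c\eta$. We have $\mathbb Ee^{x_1^2/L^2}\le0.1+e^{1/4}<\sqrt2$. By (16), $\mathbb Ee^{\xi^2/\sigma^2}\le0.1+e^{1/(10e)}<2$. Now (15) applies with $\Delta=2\sigma L\epsilon\log\frac1{20\epsilon}$.

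*Theorem 2(2).* We use a design with an atom at zero, as in [27]. Take $h=2\eta<1/3$ and $a_0=h^{-1/2}$. Then $\xi=0$, and
$$\mathbb Ee^{x_1^2/L^2}=1+\frac{2(\sqrt{eL}-1)}{L^2\log(eL)}.$$
This expression decreases for $L\ge2$ and is below $1.4$ at $L=2$. Since $T$ is arbitrary, (15) gives $\mathfrak M=\infty$.

*Proposition 4.* Take
$$h=\max\{2\epsilon,\ t/(3n)\},\qquad a_0=\tfrac L2\log^{1/\alpha}(1/h),\qquad T=Q(h).$$
The requirements on $h$ and $a_0$ hold for small $c$.

We have $|x_11_{\mathcal A}|_{\psi_\alpha}\le L/2$. Both $x_11_{\mathcal A^c}$ and a standard normal variable have $\psi_\alpha$-norm at most $2$. So $|\langle x,v\rangle|_{\psi_\alpha}\le L/2+4\le L$ for unit $v$.

By (16), $|\xi|\le Q(h)$ everywhere, and $|\xi|\le\sqrt h\,Q(h)\le Q(1)$ off $\mathcal A$. Thus Assumption 3 holds. By (15), $\mathfrak M\ge ha_0Q(h)\gtrsim w(\epsilon+t/n)$.

If $Q(u)=\sigma u^{-1/q}$, then $\mathbb E|\xi|^q\le2\sigma^q$. Halving $T$ gives the last claim. $\square$

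### 8.3 The dimension and confidence terms

We use the Varshamov–Gilbert bounds [16, Lemmas 4.7 and 4.10] in the following form. There are absolute constants $c_*\le1$ and $C_*$ such that, if $d\ge C_*$, there is a set $\mathcal V$ of $s$-sparse (or rank at most $r$) unit vectors with pairwise distances at least $1/2$ and
$$\log|\mathcal V|\ge c_*d\ge4\log2.$$
For $s\le p/4$ one uses indicator vectors, and for $s>p/4$ sign vectors on $s$ coordinates. For matrices one uses sign patterns on a block with side lengths $r$ and $d_1\vee d_2$.

Let $h=4/L^2$ and $\kappa=\log(1+1/h)\asymp\log(eL)$. Put $x=Bg/\sqrt h$, with $B\sim\mathrm{Bernoulli}(h)$ and $g\sim\mathcal N(0,I_p)$ independent. This design is isotropic and $L$-subgaussian, and $|B|_{\psi_2}=\kappa^{-1/2}$. Set $T=\sigma\sqrt\kappa/2$.

*Theorem 2(1), second term.* For $\|\vartheta\|_2^2\le1/(4\kappa)$, let $y=TB\varepsilon$, where $\varepsilon\in\{\pm1\}$ has conditional mean $\sin\langle g,\vartheta\rangle$ given $(B,g)$. Gaussian integration by parts gives the parameter and the noise:
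$$b_\vartheta=T\sqrt h\,e^{-\|\vartheta\|_2^2/2}\,\vartheta,\qquad \xi=TB\big(\varepsilon-e^{-\|\vartheta\|_2^2/2}\langle g,\vartheta\rangle\big).$$
The noise is centered, and $|\xi|_{\psi_2}\le\sigma/2+2T\|\vartheta\|_2\le\sigma$. Let $P_\vartheta$ be the law of one observation. Bounding its divergence by the $\chi^2$-divergence gives
$$\mathrm{KL}(P_\vartheta^{\otimes n}\,\|\,P_0^{\otimes n})\le nh\,\mathbb E\sin^2\langle g,\vartheta\rangle\le nh\|\vartheta\|_2^2 .$$

First take $\vartheta=\sqrt{t/(4nh)}\,e_1$. By the Bretagnolle–Huber inequality [26, Theorem 2.2], every test between $P_\vartheta^{\otimes n}$ and $P_0^{\otimes n}$ has maximal error probability at least $\frac14e^{-t/4}>\delta$. Hence $\mathfrak M\ge\|b_\vartheta\|_2/2\gtrsim T\sqrt{t/n}$. This suffices if $d<C_*$, since $t\ge2$.

If $d\ge C_*$, take $\vartheta\in\sqrt{c_*d/(4nh)}\,\mathcal V$. The mutual information between a uniform $\vartheta$ and the sample is at most $c_*d/4$. By Fano's inequality, every test errs with probability at least $1/2$. Hence $\mathfrak M\gtrsim T\sqrt{d/n}$.

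Both choices satisfy $\|\vartheta\|_2^2\le1/(4\kappa)$, because $(d+t)/n\le c\eta$.

*Theorem 2(3).* If $d<C_*$ and $c$ is small, then $6\eta n\le t$, and part 2 applies. Otherwise, for $v\in\mathcal V$, let
$$y=B\big(M\langle g,v\rangle+TU\big),\qquad M=\tfrac T3\exp\Big(\frac{c_*d}{4nh}\Big),$$
with $U$ uniform on $[-1,1]$ and independent of $(B,g)$. The parameter is $M\sqrt h\,v$, and $|\xi|_{\psi_2}\le\sigma$. For small $c$ we have $M\ge T$.

The Gaussian law maximizes entropy at a given variance. So the mutual information between a uniform $v$ and the sample is at most
$$nh\Big[\tfrac12\log\big(2\pi e(M^2+T^2/3)\big)-\log(2T)\Big]\le nh\log\frac{3M}T=\frac{c_*d}4 .$$
Fano's inequality gives $\mathfrak M\ge M\sqrt h/4$, as claimed.

### 8.4 Gaussian marginals

We prove Theorem 2(4). Let $x\sim\mathcal N(0,I_p)$ and $g\sim\mathcal N(0,1)$ be independent, and assume $\epsilon>0$. Put
$$\Delta=\tfrac12\epsilon\log\tfrac1\epsilon,\qquad y_0=\sqrt{1-\Delta^2}\,g,\qquad\xi_0=y_0-\Delta x_1,\qquad U=-\xi_0x_1 .$$
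Then $\xi_0\sim\mathcal N(0,1)$, $\mathbb EU=\Delta$, and $U$ has no atoms.

For small $\epsilon$, the event that both $g$ and $-x_1$ exceed $\sqrt{\frac12\log(1/\epsilon)}$ has probability at least $\epsilon$. On it, $U>\frac14\log(1/\epsilon)$. So the upper $\epsilon$-quantile $\tau_1$ of $U$ satisfies $\mathbb E[U1\{U>\tau_1\}]\ge\epsilon\tau_1\ge\Delta/2$. By continuity, there is $\tau\ge\tau_1$ such that $\mathcal A=\{U>\tau\}$ satisfies
$$\mathbb E[U1_{\mathcal A}]=\Delta/2,\qquad\mathbb P(\mathcal A)\le\epsilon.$$

Let $\xi=-\xi_0$ on $\mathcal A$, and $\xi=\xi_0$ elsewhere. Then $\xi$ is an odd function of $(g,x_1)$, and $|\xi|=|\xi_0|$. Hence $\xi\sim\mathcal N(0,1)$. Also $\mathbb E[\xi x_1]=-\Delta+2\,\mathbb E[U1_{\mathcal A}]=0$, and $\xi$ is independent of the other coordinates.

So $y^+=\Delta x_1+\xi$ belongs to the class, and it equals $y_0$ off $\mathcal A$. The same construction with $-x_1$ in place of $x_1$ gives $y^-$, with parameter $-\Delta e_1$. We have $\mathbb P(y^+\ne y^-)\le2\epsilon$, and (15) completes the proof of Theorem 2. $\square$

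## 9. Appendix: from one direction to all directions

**Lemma 9.** Let $F:\mathbb R^p\to\mathbb R$ be a random function that is convex and positively homogeneous. Suppose that, for some $A\ge0$ and $B>0$,
$$\mathbb P\big(F(v)>(A+B\tau)\|v\|_\Pi\big)\le e^{-\tau}\qquad\text{for all }v\text{ and all }\tau\ge0 .$$
Let $K\ge d_0$, $\beta\in(0,1]$ and $\tau_0\ge0$. With probability at least $1-e^{-\tau_0}$,
$$\sup_{v\in\mathbb T_K}F(v)\le(1+\beta)\Big(A+CB\Big(\frac K{\beta^2}+\tau_0\Big)\Big),$$
where $C$ is an absolute constant.

*Proof. Step 1: sampling one atom.* We construct a countable set $\mathcal F\subset\mathbb R^p$ and a probability $\pi_1$ on it, with the following property. For each $v\ne0$ there are a finitely supported law $P_1$ on $\mathcal F$, a number $N>0$ and a function $I$ with $0\le I\le Cd_0$ such that, for $f\sim P_1$,
$$N\,\mathbb Ef=v,\qquad\log\frac{2P_1(f)}{\pi_1(f)}\le I(f),\qquad N^2\,\mathbb E\|f\|_\Pi^2\;\mathbb EI(f)\le C\,\mathcal R(v)^2.\tag{17}$$

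*Lasso.* Take $\mathcal F=\{\pm e_j\}$, $\pi_1$ uniform, $N=\|v\|_1$ and $I=\log(4p)$. The law $P_1$ exists because $v/N$ lies in the convex hull of $\mathcal F$.

*Nuclear norm.* Let $\mathcal F$ consist of the outer products of points from $1/4$-nets of the two unit spheres, with $|\mathcal F|\le9^{d_1+d_2}$. Every matrix $M$ satisfies $\|M\|_{\rm op}\le2\max_{f\in\mathcal F}\langle M,f\rangle$. By duality, $v/N$ lies in the convex hull of $\mathcal F$ for $N=2\|v\|_N$. Take $\pi_1$ uniform and $I=\log(2|\mathcal F|)$.

*Slope.* Take $\mathcal F=\{\pm l\,e_j:l=1,2,\dots;\ j\le p\}$ and $\pi_1(\pm l\,e_j)=2^{-l}/(2p)$. Both are invariant under permutations of the coordinates, so we may assume $|v_1|\ge\dots\ge|v_p|$. Let
$$l_j=\big\lceil\sqrt{\log(ep/j)}\,\big\rceil,\qquad N=\sum_j|v_j|/l_j.$$
Let $f=\operatorname{sign}(v_j)\,l_je_j$ with probability $p_j=|v_j|/(l_jN)$. Then $N\,\mathbb Ef=v$.

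By (10) and Cauchy–Schwarz, $\sum_{i\le j}l_i\le3jl_j$. Therefore $N\ge|v_j|\sum_{i\le j}1/l_i\ge|v_j|\,j/(3l_j)$, that is, $p_j\le3/j$. So the logarithm in (17) is at most
$$\log(12p/j)+l_j\log2\le4l_j^2=:I(f).$$
Finally, $\mathbb E\|f\|_\Pi^2\le\rho^2\sum_jp_jl_j^2$, and $\rho N\sum_jp_jl_j^2=\rho\sum_j|v_j|l_j\le2\mathcal R(v)$. This proves (17).

*Step 2: one event for all words.* Give each finite word $\mathbf f=(f_1,\dots,f_m)$, $m\ge1$, the mass $\pi(\mathbf f)=\prod_i(\pi_1(f_i)/2)$. These masses sum to one.

Let $\tau(\mathbf f)$ be the least $\tau\ge0$ with $F(\sum_if_i)\le(A+B\tau)\|\sum_if_i\|_\Pi$. The hypothesis gives $\mathbb Ee^{\tau(\mathbf f)/2}\le2$. By Markov's inequality, with probability at least $1-e^{-\tau_0}$,
$$\sum_{\mathbf f}\pi(\mathbf f)\,e^{\tau(\mathbf f)/2}\le2e^{\tau_0}.\tag{18}$$
Fix a realization of $F$ that satisfies (18). From now on, expectations refer only to the sampling of words.

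*Step 3: change of measure.* Let $v\in\mathbb T_K\setminus\{0\}$ and $m=1+\lfloor N^2\,\mathbb E\|f\|_\Pi^2/\beta^2\rfloor$. Draw $f_1,\dots,f_m$ independently from $P_1$, and put
$$V=\frac Nm\sum_if_i,\qquad\Sigma=\sum_iI(f_i).$$
Then $\mathbb EV=v$ and $\mathbb E\|V\|_\Pi^2\le1+\beta^2$. By (17) and $d_0\le K$, we have $\mathbb E\Sigma\le CK/\beta^2$ and $\operatorname{Var}\Sigma\le Cd_0\,\mathbb E\Sigma$. Hence $(\mathbb E\Sigma^2)^{1/2}\le CK/\beta^2$.

By (17) and (18), the variable $Y=\tau(\mathbf f)/2-\Sigma-\tau_0-\log2$ satisfies $\mathbb Ee^Y\le1$. Its positive part therefore has $\mathbb EY_+^2\le2$. It follows that
$$\big(\mathbb E\,\tau(\mathbf f)^2\big)^{1/2}\le C\big(K/\beta^2+\tau_0\big).$$
Jensen's inequality, homogeneity and Cauchy–Schwarz now give
$$F(v)\le\mathbb EF(V)\le\mathbb E\big[\|V\|_\Pi\,(A+B\tau(\mathbf f))\big]\le(1+\beta)\big(A+CB(K/\beta^2+\tau_0)\big).\qquad\square$$
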